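\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\GG}{\mathcal G}
\newcommand{\dlog}{d\log}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Pic}{\operatorname{Pic}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}

\title{The existence of rational curves\\ with multiple points in projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $n\ge2$ and any number of general points of $\PP^n$, we determine all degrees and multiplicities for which there is a rational curve having these multiplicities at the points and passing through one more general point. After Cremona reduction the answer is a single inequality, apart from an explicit list of exceptions which begins in $\PP^7$. This decides which numbers of rational curves with multiple points are non-zero, including those that are not given by Gromov-Witten invariants.
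\end{abstract}

\section{Introduction}

Let $X$ be the blow-up of $\PP^n$, $n\ge2$, at $r$ general points. A curve of degree $d$ with multiplicities $m_1,\dots,m_r$ at these points has a class $\beta=(d;m_1,\dots,m_r)$ on $X$, of anticanonical degree
\[ k=(n+1)\,d-(n-1)\sum m_i. \]
We call $\beta$ \emph{free} if a non-constant map $\PP^1\to X$ of class $\beta$ passes through a general point. This requires $k\ge2$. For $k=2$ the number $N(\beta)$ of such curves is finite. As the $m_i$ may be equal to 1, these numbers answer all counting problems for rational curves with point conditions in which at least one point is simple.

Gathmann \cite{G1} computed $N(\beta)$ in the case of one multiple point by showing that it is a Gromov-Witten invariant. G\"ottsche and Pandharipande \cite{GP} did the same for any number of points in the plane. For $n\ge4$, however, the invariants are almost never enumerative once there are two multiple points \cite{G2}, and they do not even tell us whether the curves exist. Existence is known for simple points by Sacchiero \cite{S} and Ran \cite{R}, with an extension to all genera by Larson and Vogt \cite{LV}. Cela and Lian \cite{CL} have settled the case of one multiple point, or one multisecant linear space. For several multiple points, Dumitrescu and Miranda \cite{DM} have asked which numerically possible classes are realized by rational curves, and have studied the Cremona orbits of lines.

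In this paper we determine all free classes. Order the multiplicities decreasingly, and call $\beta$ \emph{reduced} if $m_1+\dots+m_{n+1}\le d$ (with $m_i=0$ for $i>r$). If $\beta$ is not reduced, the standard Cremona transformation at the first $n+1$ points lowers $d$ and does not affect freeness. After finitely many steps we reach either a reduced class, or one with $d\le 0$ or a negative multiplicity, which is not free. Our main result (proposition \ref{main}) deals with what is left:

\medskip
{\itshape Let $\beta$ be reduced, with $d>0$ and $m_1\ge\dots\ge m_r>0$, and put $e=\sum m_i-d$. If $e\le1$, then $\beta$ is free. If $e\ge2$, then $\beta$ is free if and only if
\[ \sum_i\min(2m_i,e)\ \ge\ (n+1)\,e+2+\epsilon. \]
Here $\epsilon=0$, except in the following cases with $r=n+4$ and $e\ge5$ odd:
\[ \epsilon=\tfrac{e-3}2\ \text{ if } m_r=1,\qquad
   \epsilon=1\ \text{ if } m_r=2 \text{ or } (e,m_r)=(7,3). \]}

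For a reduced class with $k=2$ and $d>1$ this says that
\[ N(\beta)\neq0\iff (n-1)\,m_1\le d-1\ \text{ and }\ \epsilon=0. \]
The first exception is that there is no rational curve of degree 16 in $\PP^7$ with ten general double points and two general simple points, although finitely many are expected. We do not compute the non-zero numbers, and we say nothing about curves that fail to cover $X$.

The main step is to show that free classes with $k=2$ fill out root strings for the Cremona action, as the weights of a representation do. For surfaces this goes back to Abramovich and Bertram \cite{AB}. As in \cite{GP}, where the idea is attributed to Koll\'ar and to Caporaso and Harris, we put the points on an elliptic curve. In higher dimension this does not remove the rational curves of negative anticanonical degree, so a limit of free curves could break off such components. We rule this out by means of the symplectic forms on the leaves of the Feigin-Odesskii Poisson structure \cite{FO}, written in Sklyanin's separated variables.

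Section \ref{pade} translates the problem into one about rational functions. Section \ref{strings} proves the statement on root strings. The exceptions are found in section \ref{nets}. That section and section \ref{rank} construct the classes which serve as highest weights when $e$ is odd. Section \ref{final} contains the proof of the main result and some examples.

\medskip
\textbf{Notations and Conventions.} The ground field is $\CC$. We write $[e;m_1,\dots,m_r]$ for the class with $d=\sum m_i-e$, and exponents denote repeated entries. We put
\[ \rho=r-n-1,\qquad v=\sum_{i>n+1}m_i,\qquad c=\sum_i\min(2m_i,e)-(n+1)e. \]
Thus $k=2\sum m_i-(n+1)e$, and reducedness means $v\ge e$. The space of polynomials in $t$ of degree at most $j$ is $\Pi_j$.

We use the standard properties of free curves \cite[II.3, II.7]{Ko}. Freeness is open in families, and sums of free classes are free. Free maps move in a family of dimension $k+n$, whose general member misses a given set of codimension two and is transverse to a given reduced divisor.

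\section{Rational curves and sums of rational functions}\label{pade}

A rational function $R=Y/P$ with $\deg Y<\deg P$ has an expansion $\sum_{j\ge0}\varphi_jt^{-j-1}$. We call the $\varphi_j$ its \emph{moments}, and regard them as the functional $t^j\mapsto\varphi_j$ on polynomials.

\begin{definition}
Let $e\ge1$ and $p_1,\dots,p_r\in\CC^{n+1}$, where we allow any $n\ge0$. A \emph{solution} of type $[e;m]$ with \emph{value} $o\in\CC^{n+1}$ consists of monic polynomials $P_i$ of degree $m_i$ and polynomials $Y_i\in\Pi_{m_i-1}$ such that the functions $R_i=Y_i/P_i$ satisfy
\[ \sum p_iR_i=o\,t^{-e}+O(t^{-e-1}). \]
We say that $[e;m]$ is \emph{solvable} for the $p_i$ if a general vector is the value of a solution.
\end{definition}

\begin{lemma}\label{solv}
The type $[e;m]$ is solvable if and only if some solution has the following property, where $Q_i=P_i^2/\gcd(P_i,Y_i)$:
\begin{itemize}
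\item[$(*)$] if $\ell\in\Pi_{e-1}\otimes(\CC^{n+1})^*$ and $Q_i$ divides $\ell(p_i)$ for all $i$, then $\ell=0$.
\end{itemize}
Solvability is an open condition on the $p_i$. If $n\ge2$ and the $p_i$ define distinct points of $\PP^n$, it is equivalent to freeness of $[e;m]$ on the blow-up at these points.

Moreover, let $V$ be a component of the space of solutions with dense set of values. Then a general member of $V$ satisfies $(*)$, has $Y_i$ prime to $P_i$, and $\prod P_i$ has simple roots.
\end{lemma}

\begin{proof}
The first order variations of $R_i$ are exactly the proper fractions with denominator $Q_i$. So $(*)$ says that the map sending $(P_i,Y_i)_i$ to the first $e$ moments of $\sum p_iR_i$ is a submersion. This implies solvability for all nearby $p_i$. Conversely, at a general point of $V$ the image of the differential contains $\CC^{n+1}t^{-e}$. Hence no $\ell$ as in $(*)$ has degree exactly $e-1$. As $\ell$ can be multiplied by powers of $t$, this proves $(*)$.

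Let $x$ be a root of $\prod P_i$. To a tangent vector of $V$ assign the coefficients of $(t-x)^{-\operatorname{ord}_xQ_i}$ in the variations of those $R_i$ with $P_i(x)=0$. These linear forms are independent: a relation would give a non-zero $\ell$ of degree at most $e-2$ such that $(t-x)\ell$ contradicts $(*)$. On the other hand, the degrees of the $\gcd(P_i,Y_i)$ and the multiplicities of all roots are constant near a general point of $V$. A common root of $P_i$ and $Y_i$, or a multiple root of $P_i$, would therefore make one of our forms zero. A common root of $P_i$ and $P_j$ would make two of them proportional to the variation of $x$. So none of these occurs.

A general free curve is given by a polynomial vector $f$ of degree $d$ which is proportional to $p_i$ at the roots of a polynomial $P_i$ of degree $m_i$. The partial fractions of $f/\prod P_i$ form a solution, and its value represents the point $f(\infty)$. Conversely, a general member of $V$ gives a polynomial vector $f=\prod P_i\cdot\sum p_iR_i$. It defines a free curve, of some degree $d'\le d$ and multiplicities $m_i'\ge m_i$. Up to finitely many choices, the solution is determined by this map, a scalar and $d-d'$ base points. Hence
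\[ k+n+1\le\dim V\le k+n+1-n(d-d')-(n-1)\sum(m_i'-m_i), \]
so the curve has the required class.
\end{proof}

If the $p_i$ span $\CC^{n+1}$, let $p_i^*\in\CC^\rho$ be their Gale dual, i.e.\ spanning vectors with $\sum p_i\otimes p_i^*=0$. The $R_i$ form a solution exactly if their first $e-1$ moments are $\varphi(p_i^*)$ for some linear map $\varphi:\CC^\rho\to\Pi_{e-2}^*$. For coprime $P_i,Y_i$, property $(*)$ says that the subspaces
\begin{equation}\label{U}
 U_i=P_i^2\,\Pi_{e-1-2m_i}\otimes p_i^*\ \subset\ \Pi_{e-1}\otimes\CC^\rho
\end{equation}
are independent. Their dimensions add up to $\rho e-c$. For general points we may take $p_1,\dots,p_{n+1}$ and $p^*_{n+2},\dots,p^*_r$ to be the standard bases.

We recall three classical facts on Pad\'e approximation. Let $H$ be the $\lfloor e/2\rfloor\times\lceil e/2\rceil$ Hankel matrix $(\varphi_{a+b})$ of $\varphi_0,\dots,\varphi_{e-2}$, and let $\Delta_j=\det(\varphi_{a+b})_{0\le a,b<j}$.
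\begin{itemize}
\item[(P1)] If $H$ has maximal rank and $\varphi_{e-1}$ is general, then $\varphi_0,\dots,\varphi_{e-1}$ are moments of a function of degree $\lceil e/2\rceil$.
\item[(P2)] Let $e=2\mu+1$ and $\Delta_\mu\ne0$. Then $\varphi_0,\dots,\varphi_{2\mu-1}$ are the moments of a unique function of degree $\mu$. Its denominator spans $\ker H\subset\Pi_\mu$, and its next moment is $\varphi_{2\mu}-\Delta_{\mu+1}/\Delta_\mu$.
\item[(P3)] Let $e=2\mu+1$. For a function of degree $\mu-j$ with denominator $P$ one has $\ker H=P\,\Pi_j$. The locus where $H$ drops rank has codimension two, and the moments of functions of degree $\mu-1$ are dense in it.
\end{itemize}

\section{Points on an elliptic curve}\label{strings}

In this section $n=2l-1\ge3$ is odd and all classes have $k=2$, so that $M=\sum m_i$ equals $le+1$. Let $C\subset\PP^n$ be a general elliptic normal curve, with hyperplane bundle $L$. Denote by $\GG$ the set of classes with $k=2$ that are free for general points $p_i\in C$. Here the $m_i$ need not be ordered and may vanish. Our aim is the following.

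\begin{prop}\label{string}
If $[e;m_1,m_2,m_3,\dots]\in\GG$ and $m_1>m_2$, then also $[e;m_1-1,m_2+1,m_3,\dots]\in\GG$.
\end{prop}

We first attach a vector bundle to a solution. Identify $\CC^{n+1}$ with $H^0(L)^*=\operatorname{Ext}^1(L,\OO_C)$, and let $Z\subset C\times\mathbb A^1$ be the union of the schemes $\{p_i\}\times\{P_i=0\}$. Consider extensions on $C\times\PP^1$
\[ 0\to\OO\xrightarrow{\ s\ }\EE\to (L\boxtimes\OO(e))\otimes I_Z\to0. \]
For $e\ge1$, Serre duality identifies them with the functionals on $H^0(L\otimes\OO_Z)$ that kill $H^0(L)\otimes\Pi_{e-2}$. Writing such a functional as
\begin{equation}\label{ext}
 \sigma\otimes F\mapsto\sum_i\sigma(p_i)\operatorname{Res}(F\,Y_i/P_i),
\end{equation}
we see that extensions are the same as solutions. The sheaf $\EE$ is locally free exactly if each $Y_i$ is prime to $P_i$. On a fibre over $t$ disjoint from $Z$, the extension class is the point $f(t)$ of the associated curve.

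Let $\hat C=\Pic^l(C)$, with the involution $\iota z=L\otimes z^{-1}$. If $z\ne\iota z$, two sections $\theta\in H^0(z)$, $\theta'\in H^0(\iota z)$ without common zero exhibit $z\oplus\iota z$ as an extension of $L$ by $\OO_C$. The extension class determines $(z,[\theta],[\theta'])$ up to $\iota$. By counting dimensions, a general point of $\PP^n$ arises in this way. We call $\PP H^0(z)\times\PP H^0(\iota z)$ the \emph{leaf} over $z$.

Let $a_1,\dots,a_l$ be the zeros of $\theta$, and $b_i=\theta'(a_i)$ in local trivializations. Writing $da$ for a fixed invariant differential on $C$, we define on the leaf
\[ \omega=\sum_i da_i\wedge\dlog b_i. \]
The $a_i$, which have constant sum, and the $b_i$, taken up to a common factor, are local coordinates at a general point, because $H^0(\iota z\otimes z^{-1})=0$. So $\omega$ is non-degenerate there. It is the standard form on the $(n-1)$-dimensional symplectic space
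\[ W=\Big\{(\xi,\eta)\ :\ \sum\xi_i=0\Big\}\Big/\big\langle(0;1,\dots,1)\big\rangle. \]

We will use the same formula when $\theta,\theta'$ are sections of line bundles on $C\times B$, for a smooth curve $B$. The curve and the bundles are defined over $\CC$, and the sections over an algebraically closed field $K\supset\CC$. The form does not depend on the trivializations if the bundles come from $C$. In general this is true modulo differentials of functions in $\CC(B)$. The form has at most logarithmic poles on $B$. If neither section vanishes identically over $x\in B(K)$, and $y$ is a local coordinate on $B$, then
\begin{equation}\label{res}
 \omega=\Big(\sum da\Big)\wedge\dlog(y-y(x))+(\text{regular at }x).
\end{equation}
Here the sum is over the common zeros $(a,x)$ of $\theta$ and $\theta'$, with multiplicities. To see this, expand $a$ and $b$ on each branch of the curve $\theta=0$ and take the trace.

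\begin{lemma}\label{spectral}
Let $\EE$ be the bundle of a general free curve with $k=2$ and $e\ge1$. Then there are a quotient map $t:\hat C\to\hat C/\iota\cong\PP^1$ and a line bundle $\LL$ on $C\times\hat C$ with $\LL|_{C\times z}=z$, such that $\EE=(1\times t)_*\LL$. Moreover, the Hankel matrix of $\varphi(y)$ has maximal rank for general $y\in\CC^\rho$.
\end{lemma}

\begin{proof}
The relative Fourier-Mukai transform of $\EE$ is a pure sheaf whose Fitting support is the determinantal curve
\[ \Theta=\{(z,t):\operatorname{Hom}(z,\EE_t)\ne0\}\subset\hat C\times\PP^1. \]
It has degree 2 over $\PP^1$, and degree $-\chi(\EE\otimes z^{-1})=M-le=1$ over $\hat C$. If $\Theta$ is the graph of a map $\hat C\to\PP^1$ of degree two, the transform is a line bundle on it, and the inverse transform gives the description of $\EE$ (this is the spectral cover construction, cf.\ \cite{FMW}).

Otherwise $\Theta$ consists of a fibre $\hat C\times\{t_1\}$ and two constant sections. Then the curve lies in one leaf, and such curves cover a general leaf. Normalize $t_1$, and let $K$ be the algebraic closure of the function field of a covering family. Away from $t_1$ the common zeros of $\theta,\theta'$ lie over the fixed points $p_i$. By \eqref{res}, $\omega$ has no pole there. A 1-form on $\PP^1$ with at most one simple pole is zero, so $\partial_t$ lies in the kernel of $\omega$. As the family dominates the leaf, the curves are constant, which is absurd.

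As $p\in C$ varies, $\LL|_{p\times\hat C}$ runs through all line bundles of its degree. Its direct image $\EE|_{p\times\PP^1}$ is therefore balanced for general $p$. This bundle is an extension of $\OO(e)$ by $\OO$, whose class is \eqref{ext} for a section $\sigma$ of $L(p)$ with a pole at $p$. The class is thus of the form $\varphi(y)$, and being balanced means that its Hankel matrix has maximal rank.
\end{proof}

Now fix a class as in proposition \ref{string}. We may assume $m_1\ge m_2+2$, since otherwise we only permute the points. Then $e\ge1$. Let $p^0\in C^r$ be very general with $p_1^0=p_2^0$, and consider the curve in $C^r$
\[ p(w)=(p_1^0+m_2w,\ p_1^0-m_1w,\ p_3^0,\dots,p_r^0),\qquad w\in C. \]
Such curves cover $C^r$, so our class is free for general $w$. The class of the divisor $\sum m_ip_i$ is constant along the curve. It is the image of $c_2(\EE)$ in $\Pic^M(C)$. As a function of $\LL$, which varies in a translate of $\Pic^0(\hat C)$, this image takes general values, and so it has finite fibres. Hence we can use one fixed bundle $\EE$ for almost all $w$.

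Choose a general $z_0\in\hat C$, and let $t(z_0)=\infty$. Let $\Omega$ be the algebraic closure of the function field of the leaf over $z_0$, and $\omega_0$ the form on that leaf. Let $K$ be the field of Puiseux series over $\Omega$ in a local parameter at the origin of $C$, again called $w$. By lemma \ref{solv} there is a section $s\in H^0(\EE)\otimes K$ with the following properties. Its zeros are simple, lie in distinct fibres, and $m_i$ of them lie on $p_i(w)\times\mathbb A^1$. Its restriction $s(\infty)$ gives the generic point of the leaf.

View $s$ as a section $\theta(a,z)$ of $\LL$, and put $\theta'(a,z)=\theta(a,\iota z)$. The section $\theta$ vanishes on no fibre, since $s$ would then have $l\ge2$ zeros in one fibre. Scale it to have a non-zero reduction $\bar\theta$ at $w=0$, and let $\bar s$ be the corresponding section of $\EE$.

\begin{lemma}\label{limit}
The section $\bar\theta$ vanishes on no fibre $C\times\{x\}$, $x\in\hat C(\Omega)$. In particular $\bar s(\infty)$ is the generic point of the leaf, and the zero scheme $\bar Z\subset C\times\mathbb A^1$ of $\bar s$ is finite and is the flat limit of that of $s$.
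\end{lemma}

\begin{proof}
We work modulo differentials of functions in $\CC(\hat C)$. Then $\omega$ has no poles at points of $\hat C(\CC)$, such as the fixed points of $\iota$, and we have
\begin{equation}\label{id}
 \omega=\omega_0+\sum_i dp_i\wedge\dlog P_i(t).
\end{equation}
Indeed, the difference of the two sides has no poles by \eqref{res}, and it vanishes at $z_0$.

Let $S$ be the closure of the graph of $z\mapsto(\operatorname{div}\theta,\operatorname{div}\theta')\in(\operatorname{Sym}^lC)^2$, over a discrete valuation ring of definition. If $\bar\theta$ vanishes over $x$, the special fibre of $S$ has a component lying over $x$. Call such a component a \emph{bubble}.

\emph{Claim: there are no bubbles over $\hat C(\CC)$, and at the generic point of any bubble the two divisors are disjoint.}

Using $\iota$, we may assume that the first divisor moves along the bubble. The bubble defines a valuation, which we extend to a finite extension $F$ of $K(\hat C)$ containing the coordinates of the $a_i$. Take a non-constant $y\in\CC(\hat C)$ which is finite at $x$, and which vanishes there if $x\in\hat C(\CC)$. On $K(y)$ our valuation is the Gauss valuation in a variable $u$, where $y=y_0+w^\gamma u$ and $\gamma>0$. By assumption the reductions $\bar a_i$ do not all satisfy $\partial_u\bar a_i=0$.

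Consider the derivations $\partial_u$, $\vartheta=w\partial_w$, and a basis $\delta_1,\dots,\delta_{n-1}$ of the derivations of $\Omega/\CC$, acting on coefficients. They extend to $F$. The extension $F/K(u)$ is unramified, as the value group is divisible and the residue characteristic is zero, so they preserve the valuation ring. Writing $g\in F^*$ as a power of $w$ times a unit, we see that $Dg/g$ is integral for each of these derivations $D$, and that $\vartheta g/g$ reduces to $\val g$.

Take the integral combinations of these derivations that kill $y$. Their reductions form a hyperplane $T$ in the span of $\delta_1,\dots,\delta_{n-1},\partial_u,\vartheta$ over the residue field. Let $\Phi:T\to W$ be the reduction of $D\mapsto(da_i(D),Db_i/b_i)$, where the $b_i$ are taken in trivializations at $(\bar a_i,x)$. Each $dp_i(D)$ reduces to zero. So \eqref{id} shows that $\Phi$ pulls back the symplectic form of $W$ to $\omega_0|_T$. Note that $\omega_0$ only involves the $\delta_j$.

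Suppose that $x\in\hat C(\CC)$. Since $\vartheta y/y$ reduces to $\val y\ne0$, the space $T$ projects isomorphically to the span of the $\delta_j$ and $\partial_u$. Hence $\omega_0|_T$ has rank $n-1$, and $\Phi$ is onto. So $\Phi$ kills the kernel of $\omega_0|_T$, which contains a vector $\partial_u+\lambda\vartheta$. As $\vartheta$ is zero on the residue field, all $\partial_u\bar a_i$ vanish. This is a contradiction.

Thus $x\notin\hat C(\CC)$, and $T$ is given by $dx=0$. Now $\omega_0|_T$ has rank $n-3$, and $\partial_u,\vartheta$ lie in its kernel. Suppose that $\Phi(T)$ is orthogonal to a non-zero vector $\zeta=(0,\eta)\in W$. By the rank, $\Phi(T)$ maps onto $\zeta^\perp/\zeta$. Then $\Phi(\partial_u)$ is a multiple of $\zeta$, and again all $\partial_u\bar a_i$ vanish. So there is no such $\zeta$. This has two consequences. The $\bar a_i$ are distinct, since $\bar a_i=\bar a_j$ would give $\xi_i=\xi_j$ on $\Phi(T)$. And all $\val b_i$ are equal, since $\Phi(\vartheta)=(0,(\val b_i)_i)$ is orthogonal to $\Phi(T)$. Therefore either all or none of the $\bar a_i$ lie on the second divisor. The two divisors have the same degree but different classes $x\neq\iota x$, so none does. This proves the claim.

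The common points of the two divisors form a subscheme of the threefold $C\times S$, locally cut out by two equations. Its special fibre is finite. On the bubbles this follows from the claim, and on the remaining component from its value at $z_0$. So every point of the special fibre is a limit of points of the generic fibre. On a bubble, all common points are therefore among the $p_i^0$.

Let $j,j'$ be the degrees with which the two divisors move along the normalization of a bubble over $x$. Their common points form a divisor on $C$ of class
\[ j'x+j\,\iota x=jL+(j'-j)\,x. \]
This class is defined over $\CC$ and $x$ is not, so $j=j'>0$. Then $jL$ is an integral combination of the $p_i^0$, which is impossible for very general $p^0$. So there are no bubbles.

Finally, $\bar s$ has no zero over $\infty$, so a curve of zeros would have to be a fibre.
\end{proof}

\begin{proof}[Proof of proposition \ref{string}]
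Let $m'$ be the new multiplicities, of which $r'\ge2$ are non-zero. Consider reduced subschemes of $C\times\mathbb A^1$ consisting of $m_i'$ points on each of $r'$ distinct lines $p_i\times\mathbb A^1$. Let $\mathcal H$ be their closure in the Hilbert scheme of $M$ points. This Hilbert scheme is smooth, and $\mathcal H$ has codimension $M-r'$ in it.

We first show that $\bar Z\in\mathcal H$. Let $a$ be a local coordinate at $p_1^0$. The part of $\bar Z$ over this point has length $m_1+m_2$, lies in $a^2=0$, and meets $a=0$ in length at least $m_1$. So its ideal is
\[ (a^2,\ aP,\ PQ+aG),\qquad P,Q,G\in\Omega[t], \]
with $\deg P\le m_2$ and $2\deg P+\deg Q=m_1+m_2$. Since $\mathcal H$ is closed, we may assume that $Q$ has simple roots. Write $Q=Q'Q''$ with $\deg PQ'=m'_1$ and $\deg PQ''=m'_2$. Choose $G',G''$ of degree less than $\deg P$ with $G''Q'-G'Q''\equiv G \bmod P$. Take the zeros of $PQ'+\tau G'$ on the line $a=0$, together with those of $PQ''+\tau G''$ on the line $a=\tau$. As $\tau\to0$, the limit ideal contains $a^2$, $aPQ'$, $aPQ''$ and $PQ+aG$. By comparing lengths it is the given ideal.

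Let $\mathcal P\subset\PP H^0(\EE)_\Omega$ be the linear space of sections whose two components at $\infty$ are multiples of those of $\bar s$. It has codimension at most $n-1$. Since $h^2(\EE)=0$ and $\chi(\EE)=M+n-1$, we have $\dim\mathcal P\ge M-1$. Near $\bar s$, the zero scheme gives a morphism from $\mathcal P$ to the Hilbert scheme. Projecting to $C$ gives a morphism $\pi$ to the linear system $|\sum m_ip_i^0|$.

The point $\bar s$ is isolated in its fibre under $\pi$. Otherwise take the generic point of a curve through $\bar s$ in this fibre, and a non-zero derivation $D$ of its function field over $\Omega$. All zeros lie over the constant points $p_i^0$, so \eqref{res} gives $\omega=\omega_0$ as in \eqref{id}. Hence the $\delta_j$ span $W$, and $D$ maps to zero in $W$. Then the divisor of $\theta$ is constant along the curve, a contradiction.

The inverse image of $\mathcal H$ in $\mathcal P$ has dimension at least $r'-1$ at $\bar s$. It therefore dominates a component of the $(r'-1)$-dimensional variety of divisors $\sum m_i'p_i$ in our linear system. So for suitable distinct $p_i\in C(\CC)$ we obtain a family of solutions of type $[e;m']$ whose values dominate the leaf over $z_0$. The corresponding curves do not stay in this leaf, so they sweep out $\PP^n$. After changing the parameter $t$, we see that $[e;m']$ is solvable, and lemma \ref{solv} finishes the proof.
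\end{proof}

\section{The case of $n+4$ points}\label{nets}

Now let $\rho=3$ and $e=2\mu+1\ge5$. For $y\in\CC^3$, let $P_y\in\Pi_\mu$ be the vector of signed maximal minors of the Hankel matrix of $\varphi(y)$. Let $\Sigma\subset\Pi_{2\mu}\otimes\CC^3$ be the span of all $P_y^2\otimes y$. The exceptions occur when $\Sigma$ is too small to contain the direct sum of the spaces \eqref{U}.

\begin{prop}\label{upper}
Let $\beta$ be free, with $r=n+4$, ordered multiplicities, $m_{n+1}=m_{n+2}=\mu$ and $m_{n+3}\ge\mu-1$. Then $c\ge2+\epsilon$ whenever $\epsilon>0$.
\end{prop}

\begin{proof}
Take a general solution as in lemma \ref{solv}. For $i\le n+1$ the map from $(P_i,Y_i)$ to the first $2\mu$ moments is a submersion. So $R_{n+2},R_{n+3},R_{n+4}$ are general functions of their degrees. Their moments are the values of $\varphi$ on the standard basis. The first is a general functional, and a general combination of the other two has a Hankel matrix of maximal rank. By (P3), the rank drops at only finitely many points of $\PP^2$.

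We claim that $U_i\subset\Sigma$ for all $i$. This is clear if $m_i\ge\mu$. If $j=\mu-m_i>0$, let $y$ tend to $p_i^*$ in a general direction $y'$. By (P3), $[P_y]$ tends to $[P_iP']$, where $P'\in\Pi_j$ satisfies $\varphi(y')(P_i^2P'\,\Pi_{j-1})=0$. The functionals $\varphi(y')(P_i^2\,\cdot\,)$ form a general pencil in $\Pi_{2j-1}^*$, since the other two multiplicities are at least $j$. For a general pencil the squares $P'^2$ span $\Pi_{2j}$. Indeed, for the pencil whose only non-zero moments are $\varphi_{j-1}=\lambda$ and $\varphi_j=-1$ we get $P'=\sum_{a\le j}(\lambda t)^a$. This proves the claim, and so $3e-c\le\dim\Sigma$.

The space $\Sigma$ is a quotient of the span of the tensors $P_y\otimes P_y\otimes y$. We bound this span by finding forms of bidegree $(1,2)$ in $(y,P)$ that vanish at all $(y,P_y)$. Put $j=\mu-m_r$. Choose a basis $F_1,\dots,F_\mu$ of $\Pi_{\mu-1}$ whose first $j$ members are divisible by $P_r$, and let $f_a=\varphi(y)(F_aP)$. For $a\le j$ we have $f_a=y_1\ell_a+y_2\ell_a'$ with linear forms $\ell_a,\ell'_a$ in $P$. We use the products of the $f_a$ with linear forms in $P$, and the forms $y_3(\ell_a'\ell_b-\ell_b'\ell_a)$ for $a<b\le j$.

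These are independent. Suppose that $\sum f_ag_a+y_3\sum c_{ab}\ell'_a\ell_b=0$ with $(c_{ab})$ skew. Multiplying by $y_2$ gives
\[ \sum_a f_a\,(y_2g_a+y_3g'_a)=0,\qquad g_a'=\sum_b c_{ab}\ell_b. \]
Outside a finite subset of $\PP^2$, the $f_a$ are independent linear forms in $P$. There we have $y_2g_a+y_3g_a'=\sum c'_{ab}f_b$ for a unique skew matrix $c'$ of regular functions, which must be constant. Setting $y=(1,0,0)$ shows that $c'=0$. Hence all $g_a$, $g'_a$ and $c_{ab}$ vanish. We conclude that
\[ 3e-c\ \le\ 3\binom{\mu+2}2-\mu(\mu+1)-\binom{\mu-m_r}2. \]
The right hand side is $5\mu+2$ for $m_r=1$. It is $6\mu$ for $m_r=2$ and for $m_r=\mu=3$. This is the assertion.
\end{proof}

For $\mu=4$ and $m_r=3$ the bound just allows $k=2$. We now show that these classes do occur. For $\rho\ge3$, the Gale dual of points on $C$ embedded by $L$ consists of the same points embedded by $\OO(\sum p_i)\otimes L^{-1}$ \cite{EP}. So to prove that a class lies in $\GG$, it is enough to verify $(*)$ for points $p_i^*$ on a smooth plane cubic, or on the smooth part of an integral one.

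\begin{prop}\label{ten}
For $3\le s\le8$ and $n=21-2s$ we have $[9;4^{25-3s},3^s]\in\GG$.
\end{prop}

\begin{proof}
Let $\varphi:\CC^3\to\Pi_7^*$ be general. Its $4\times5$ Hankel matrix drops rank at ten reduced points of $\PP^2$, where $\varphi(y)$ comes from a function of degree 3. The ideal of these points is generated by the quartic minors, so they do not lie on a cubic.

\emph{Step 1: any nine of the points lie on a unique cubic, which is integral and smooth at these points, and whose double is the only sextic singular at all nine.} Consider the special nets
\[ \varphi(y)=(y_1,y_2,y_3,0,0,\alpha y_1,y_2,\gamma y_3). \]
On the torus put $\sigma=y_2^2/y_1y_3$ and $\tau=y_2y_3^2/y_1^3$. These are the invariants of the group of order five acting with weights $(0,1,2)$. Solving for a cubic polynomial in the left kernel of the matrix, one finds that the rank drops exactly where
\[ \tau=\alpha^2(\sigma-1),\qquad \sigma^2-(1+\alpha+\alpha\gamma)\,\sigma+\alpha\gamma=0. \]
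This gives two orbits. The roots $\sigma_1,\sigma_2$ are general, hence so are $\sigma_1/\sigma_2$ and $\tau_1/\tau_2$. Up to the torus action we thus obtain a general pair of orbits. Our conditions are open, so it suffices to check them for any one pair of orbits. Take the points $(1:u^3:u)$ with $u^5\in\{1,2\}$. They lie on a cuspidal cubic with group law given by addition of $u$. Any nine of them have non-zero sum. Hence no non-zero multiple of $\OO(3)$ minus these nine points is trivial on the cubic, and the statement follows.

\emph{Step 2: $\dim\Sigma\ge25$.} The blow-up $S$ of the ten points is the complete intersection $\varphi(y)(P\,\Pi_3)=0$ in $\PP^2\times\PP\Pi_4$. A linear form vanishing on $\Sigma$ gives a form of bidegree $(1,2)$ vanishing on $S$. By the Koszul complex it equals $\varphi(y)(P\cdot TP)$ for a linear map $T:\Pi_4\to\Pi_3$. Moreover, $\varphi(y)(P\cdot TP'+P'\cdot TP)$ depends only on $y$ and $PP'$. It suffices to show that at most a two-dimensional space of maps $T$ has this last property. By semicontinuity we may check this for the net $(0,y_2,y_3,0,0,y_1,y_2,2y_3)$.

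Write $T(t^i)=\sum_w\tau^w_it^{i+w}$ for $0\le i\le4$, where $\tau_i^w=0$ unless $0\le i+w\le3$. For a vector $\tau$, let $(A_j)$ be the condition that $\tau_i+\tau_{j-i}$ does not depend on $i$. The table expresses it by the second differences $(d_1,d_2,d_3)$ of $\tau$, and lists the vectors which have to satisfy it.
\[
\begin{array}{c|l|lll}
(A_2)& d_1=0 & \tau^3 & \tau^{-1} & \tau^0\\
(A_3)& d_1+d_2=0 & \tau^2 & \tau^{-2}+\tau^3 & \tau^{-1}\\
(A_4)& d_2=d_1+d_3=0 & \tau^1 & \tau^{-3}+\tau^2 & \tau^{-2}+2\tau^3\\
(A_5)& d_2+d_3=0 & \tau^0 & \tau^{-4}+\tau^1 & \tau^{-3}+2\tau^2\\
(A_6)& d_3=0 & \tau^{-1} & \tau^0 & \tau^{-4}+2\tau^1
\end{array}
\]
The second differences of $\tau^0$, $\tau^{-1}$, $\tau^3$ and then $\tau^{-2}$ vanish at once. Those of $\tau^1,\tau^{-4}$ are $(-x,0,x)$ and $(0,0,x')$, with $x+x'=2x+x'=0$. Those of $\tau^2,\tau^{-3}$ are $(-x,x,0)$ and $(0,-x,x)$, and $(A_5)$ gives $x=0$. So every $\tau^w_i$ is affine linear in $i$. It has one prescribed zero for $w=0,-1$ and at least two otherwise. This leaves two dimensions.

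\emph{Step 3.} On $S$ let $h$ be the class of a line, $E_1,\dots,E_{10}$ the exceptional curves, and $\Lambda=9h-2\sum E_i$. The coordinates of $P_y^2\otimes y$ embed $\Sigma^*$ in $H^0(\Lambda)$. The class $\Lambda-E_1-\dots-E_8$ has degree one on the cubic through the first nine points. Subtracting this cubic leaves $6h-2\sum E_i+E_9$, which has no sections by step 1. So $h^0(\Lambda-E_1-\dots-E_8)\le1$. As $h^0(\Lambda|_{E_i})=3$, step 2 shows that $\Sigma^*=H^0(\Lambda)$ has dimension 25, and that $E_1,\dots,E_8$ impose 24 independent conditions on it. By (P3), the span of the image of $E_i$ in $\Sigma$ lies in the three-dimensional space \eqref{U} of that point, and so is equal to it.

Take a general cubic through the first $s$ points. By step 1 it is integral, smooth at these points, and misses the others. A section of $\Lambda$ vanishing on it and on $E_1,\dots,E_s$ comes from $H^0(6h-2\sum E_i)=0$. So the $s$ spaces \eqref{U}, together with $P_y^2\otimes y$ for $25-3s$ general points $y$ of the cubic, are independent. Taking all these points as the $p_i^*$ gives a solution satisfying $(*)$.
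\end{proof}

\section{Variation of the Hankel determinants}\label{rank}

We keep $e=2\mu+1$, and now allow any $\mu\ge1$ and $\rho\ge3$. Suppose that $m_1,\dots,m_j>\mu$ and $m_{j+1}=\dots=m_{n+1}=\mu$. Write $\kappa=(\kappa_1,\dots,\kappa_\rho)$ for the remaining multiplicities, and assume $v>\mu$. We can then choose the last $\rho$ functions freely and determine the others by (P1) and (P2).

Let the last $\rho$ functions have poles $x_1,\dots,x_v$ and residues $\lambda_1,\dots,\lambda_v$, where $x_a$ belongs to the function with number $i(a)\in\{1,\dots,\rho\}$. By the Cauchy-Binet formula, their combination with coefficients $y\in\CC^\rho$ has Hankel determinants
\begin{equation}\label{cb}
 \Delta_\nu=\sum_{|I|=\nu}\ \prod_{a<b\in I}(x_a-x_b)^2\ \prod_{a\in I}\lambda_a\,y_{i(a)}.
\end{equation}
For $j<i\le n+1$, the $i$-th coordinate of the value of the solution is $-\Delta_{\mu+1}/\Delta_\mu$ at $y=p_i^*$. The first $j$ coordinates can be chosen generically.

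Let the $p_i^*$ be general points of an elliptic normal curve $C\subset\PP^{\rho-1}$, and let $q_1,\dots,q_\rho$ be the last $\rho$ of them. We regard $y_i$ as a meromorphic section of the general degree zero bundle $\mathcal N=\OO_C(1)(-\sum q_i)$. It has a simple pole at $q_i$ and one zero, and these $2\rho$ points are distinct. Let $D(\mu,\kappa)$ be the dimension of the set of pairs $(\Delta_\mu,\Delta_{\mu+1})$ of sections on $C$, as the $x_a$ and $\lambda_a$ vary. Here we also allow some $\kappa_i$ to be zero.

\begin{lemma}\label{add}
\begin{enumerate}
\item[(i)] $D(\mu,\kappa)=D(v-1-\mu,\kappa)$ for $1\le\mu\le v-2$.
\item[(ii)] Let $\mu\le v$. Raising $\kappa_i$ by one raises $D(\mu,\kappa)$ by at least 2 if $\kappa_i<\mu$, and by at least 1 if $\kappa_i=\mu$.
\item[(iii)] Let $\max\kappa_i\le\min(\mu,v-1-\mu)$. Then the above type is solvable for general points of $C$ if and only if $n+1-j\le D(\mu,\kappa)-1$.
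\end{enumerate}
\end{lemma}

\begin{proof}
(i) Replace $I$ by its complement in \eqref{cb}. Up to a factor independent of $\nu$, this turns $\Delta_{v-\nu}$ into $\Delta_\nu$ for the sections $1/y_i$ of $\mathcal N^{-1}$ and the residues $\lambda_a^{-1}\prod_{b\ne a}(x_a-x_b)^{-2}$. The factor is a scalar times a fixed section. The scalar does not matter, since scaling the $x_a$ and the $\lambda_a$ rescales $\Delta_\mu$ and $\Delta_{\mu+1}$ independently.

(ii) Add a pole $x$ with residue $\lambda$. The old sections have poles of order at most $\kappa_i$ at $q_i$. If $\kappa_i<\nu\le v+1$, the new $\Delta_\nu$ has a pole of order $\kappa_i+1$ with coefficient $\lambda G_\nu(x)$, where $G_\nu$ is a polynomial of degree exactly $2\nu-2$. For $\nu=\mu,\mu+1$ we thus get two new coordinates (one if $\kappa_i=\mu$) which are independent functions of $(\log\lambda,x)$. The derivatives of the old coordinates with respect to $\log\lambda$ and $x$ are $O(\lambda)$. Divide the new rows of the Jacobian matrix by $\lambda$ and let $\lambda\to0$. The limit is block triangular, which gives the bound.

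(iii) A general pair has no common zero, as sections of $\mathcal N^\nu(\sum\kappa_iq_i)$. At the $q_i$ this follows from \eqref{cb}. At any other point of $C$, at least $\mu+1$ of the $\lambda_ay_{i(a)}$ are non-zero. So the map to the first $2\mu+1$ moments is a submersion, and $\Delta_\mu=\Delta_{\mu+1}=0$ is a condition of codimension two. It follows that the quotients $\Delta_{\mu+1}/\Delta_\mu$ form a family of dimension $D(\mu,\kappa)-1$. Their values at $n+1-j$ general points are independent exactly if the inequality holds. This proves sufficiency. It also proves necessity, because in a general solution the last $\rho$ functions are general, as in the proof of proposition \ref{upper}.
\end{proof}

\begin{prop}\label{D}
Let $0<\kappa_i\le\min(\mu,v-1-\mu)$ for all $i$.
\begin{enumerate}
\item[(i)] $D(\mu,(\mu,\mu,1))\ge3\mu+2$.
\item[(ii)] If $\rho=3$ and all $\kappa_i\ge2$, then $D(\mu,\kappa)\ge2v-2$.
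\item[(iii)] We have $D(\mu,\kappa)\ge2v-1$ if $\kappa=(1,1,1)$, or if $\rho\ge4$, or if $\rho=3$, all $\kappa_i\ge3$ and $\min(\mu,v-1-\mu)\ge4$.
\end{enumerate}
\end{prop}

\begin{proof}
Both the $y_i$ and the $1/y_i$ are linearly independent, so \eqref{cb} gives $D(1,(1,1,1))=5$. We pass from $(\mu-1,\mu-1,1)$ to $(\mu,\mu,1)$ by raising $\kappa_1$, applying lemma \ref{add} (i), and raising $\kappa_2$. This gains at least 3, which proves (i).

In the other cases we may assume $\mu\le v-1-\mu$. Lower a largest $\kappa_i$ by one, and drop it if it becomes zero. The bound on the $\kappa_i$ is preserved unless $v=2\mu+1$ and two of them equal $\mu$, that is, unless $\kappa=(\mu,\mu,1)$. By lemma \ref{add} (ii) we can thus use induction on $v$. In (ii) it ends at $(2,2,1)$, where $D\ge8$ by (i). For $\rho\ge4$ it ends at $(1,1,1)$. In the last case it ends at $\kappa=(3,3,3)$ and $\mu=4$. There $D\ge17$, by lemma \ref{add} (iii) and proposition \ref{ten} for $s=3$.
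\end{proof}

\section{Classification of the free classes}\label{final}

Let $r\ge n+2$. Put $\alpha_0=[2;1^{n+1},0,\dots]$. For $1\le i<r$ let $\alpha_i$ be the class with $e=0$, $m_i=-1$, $m_{i+1}=1$ and all other entries zero. Define
\[ \langle\beta,\alpha_0\rangle=v-e,\qquad\langle\beta,\alpha_i\rangle=m_i-m_{i+1}. \]
On the span of the $\alpha_i$ this is minus the Cartan form of the diagram $T_{2,n+1,\rho}$, in which $\alpha_0$ is joined to $\alpha_{n+1}$. The reflections $\beta\mapsto\beta+\langle\beta,\alpha_i\rangle\alpha_i$ are the Cremona transformation and the transpositions \cite{DO,M}. A class is \emph{dominant} if all $\langle\beta,\alpha_i\rangle\ge0$, i.e.\ if it is ordered and reduced.

Let $n=2l-1\ge3$. The Cremona transformation is an isomorphism in codimension one between the blow-ups, and takes general points on an elliptic normal curve to general points on such a curve. So $\GG$ is invariant under the Weyl group. All simple roots are conjugate, so proposition \ref{string} gives
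\begin{equation}\label{sat}
 \beta\in\GG,\quad\langle\beta,\alpha_i\rangle>0\quad\Longrightarrow\quad\beta+\alpha_i\in\GG\qquad(0\le i<r).
\end{equation}
The next lemma is the usual argument for the weights of an integrable module, cf.\ \cite[11.2]{Ka}.

\begin{lemma}\label{weight}
Let $\beta_0\in\GG$ and $\beta$ be dominant, and let $\beta-\beta_0=\sum k_i\alpha_i$ with integers $k_i\ge0$. Suppose that every connected component of the support of $\beta-\beta_0$ which is orthogonal to $\beta_0$ is of finite type. Then $\beta\in\GG$.
\end{lemma}

\begin{proof}
Choose $\gamma=\beta_0+\sum k_i'\alpha_i\in\GG$ with $0\le k_i'\le k_i$ and $\sum k_i'$ maximal. Suppose that $\gamma\ne\beta$. Let $J$ be a component of the support of $\beta-\gamma$, and $\delta$ the part of $\beta-\gamma$ supported on $J$. For $i\in J$ we have $\langle\gamma,\alpha_i\rangle\le0$ by \eqref{sat}, hence $\langle\delta,\alpha_i\rangle\ge0$. So $J$ is not of finite type. For $i\notin J$ we also have $\langle\delta,\alpha_i\rangle\ge0$, strictly if $i$ is adjacent to $J$. Therefore all terms on the right of
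\[ 0\ge\langle\gamma,\delta\rangle=\langle\beta_0,\delta\rangle+\sum k_i'\,\langle\alpha_i,\delta\rangle \]
vanish. This means that $J$ is a component of the support of $\beta-\beta_0$ orthogonal to $\beta_0$, a contradiction.
\end{proof}

\begin{prop}\label{two}
Let $n=2l-1\ge3$, and let $\beta$ be dominant with $k=2$, $\epsilon=0$ and $0<2m_i\le e$ for all $i$. Then $\beta\in\GG$.
\end{prop}

\begin{proof}
For a class $\beta_0=[e';m']$ with $k=2$ and $e'\equiv e\bmod 2$, the coefficients of $\beta-\beta_0$ are $k_0=(e-e')/2$ and
\[ k_i=\sum_{j\le i}(k_0-m_j+m_j')\ \ (1\le i\le n+1),\qquad k_i=\sum_{j>i}(m_j-m'_j)\ \ (i\ge n+1). \]
If $e$ is even, take for $\beta_0=[0;1]$ the class of a line through $p_1$. Then $k_0,\dots,k_{r-1}$ are all positive, and lemma \ref{weight} applies.

Let $e=2\mu+1$. The condition $k=2$ reads $\sum_{j\le n+1}(\mu-m_j)=v-(l+1)$. We have two kinds of classes in $\GG$ at our disposal:
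\begin{itemize}
\item[(a)] $[2\mu'+1;(\mu')^{n+1},\kappa]$, where $\sum\kappa_i=l+1\ge2\mu'+1$ and $(\mu',\kappa)$ is as in proposition \ref{D} (iii). These lie in $\GG$ by lemma \ref{add} (iii).
\item[(b)] The class of proposition \ref{ten} with $s=11-l$, if $3\le l\le8$.
\end{itemize}
They are dominant, and the simple roots orthogonal to them form a diagram of finite type. Indeed, a connected subdiagram not of type $A$ or $D$ contains $\alpha_0,\alpha_{n+1},\alpha_{n+2},\alpha_{n+3}$. In (a) this forces the class to be $[3;1^7]$, which gives $E_7$. In (b) we get a subdiagram of $E_8$. So we only have to find one of these classes with all $k_i\ge0$.

If $\rho=3$ and $\mu>1$, then $\epsilon=0$ means that $m_r\ge3$ and $\mu\ge4$. Hence, if $v=l+1$, then $\beta$ itself is of kind (a). Otherwise $m_{n+2}\le m_{n+1}<\mu$, so $v\ge2m_{n+2}+3$.

Suppose first that $\rho\ge4$, or $l=2$, or $l\ge9$. Let $\kappa$ consist of the first $l+1$ boxes of the Young diagram of $(m_{n+2},\dots,m_r)$, read column by column, and put $\mu'=\kappa_1$. Then all $k_i\ge0$. If $\mu'=1$ we have a class of kind (a). In general, let $2j+S_j$ be the number of boxes in the first $j$ columns. The sequence $S_j$ is concave, and its last term is at least 3. If $\rho\ge4$, then $S_1\ge2$. If $\rho=3$ and $l\ge9$, then $S_3=3$, $\mu'\ge4$ and all $\kappa_i\ge3$. So for $\mu'\ge2$ we have $S_{\mu'-1}\ge2$ in both cases, whence $l+1\ge2\mu'+1$. Again we have a class of kind (a).

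Finally let $\rho=3$ and $3\le l\le8$, and take the class (b). Since $\mu\ge4$ and $m_r\ge3$, we have $k_0\ge0$ and $k_i\ge0$ for $i\ge n+1$. For $i=n+1-q$,
\[ k_i=\sum_{j\le i}(\mu-m_j)-\max(0,\,8-l-q). \]
This is non-negative if $q\ge8-l$. Otherwise $q<6$. For $j\le n+1$ we have $\mu-m_j\le\frac{v-1}2-\frac v3=\frac{v-3}6$, and so
\[ k_i\ \ge\ v-l-1-q\,\tfrac{v-3}6-(8-l-q)=(v-9)(1-\tfrac q6)\ \ge\ 0.\qedhere \]
\end{proof}

We can now prove the main result, for arbitrary $n$ and $k$.

\begin{prop}\label{main}
Let $n\ge2$, and let $\beta$ be reduced with $d>0$ and $m_1\ge\dots\ge m_r>0$. If $e\le1$, then $\beta$ is free. If $e\ge2$, then $\beta$ is free if and only if $c\ge2+\epsilon$, with $\epsilon$ as defined in the introduction.
\end{prop}

\begin{proof}
If $e\le0$, then $\beta$ is a sum of classes of lines through at most one of the points, so it is free. Let $e\ge1$. Then $r\ge n+2$, since $v\ge e$.

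Case 1: $2m_{n+1}\ge e$. This includes $e=1$. Choose the last $\rho$ functions generally. As $v\ge e$, the Hankel matrices of $\varphi(p_1^*),\dots,\varphi(p_{n+1}^*)$ have maximal rank. So $\beta$ is solvable by (P1). Moreover $c\ge e$, so the inequality holds if $e\ge2$.

From now on let $2m_{n+1}<e$. Then $e\ge3$, and the number $j$ of indices with $2m_i\ge e$ is at most $n$. We have
\[ c=2\sum_{i>j}m_i-(n+1-j)\,e. \]
If $j=n$, then $c\ge2$ because $v\ge e$. If $j<n$ and $\beta$ is free, project from $p_1,\dots,p_j$. The image of a general curve is a free curve on a blow-up of $\PP^{n-j}$, of anticanonical degree at most $c$. So $c\ge2$ is necessary.

Case 2: $\epsilon>0$. Write $e=2\mu+1$. From $v\ge e$ we get $m_{n+2}=\mu$ and $m_{n+3}\ge\mu-1$. Hence $m_{j+1}=\dots=m_{n+1}=\mu$ and $c=2v-(n+1-j)$. The inequality is necessary by proposition \ref{upper}. Proposition \ref{D} (i) and (ii) give $D(\mu,\kappa)\ge2v-1-\epsilon$, so it is sufficient by lemma \ref{add} (iii).

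Case 3: $\epsilon=0$ and $c\ge2$. Delete $m_1,\dots,m_j$, lowering the dimension by $j$. This gives a type with $k=c$. Now add entries $\lceil e/2\rceil-1$ at the front, raising the dimension by one each time. Each of them lowers $k$ by 1 if $e$ is odd, and by 2 if $e$ is even, in which case $c$ is even. So we can reach $k=2$. If the dimension is now even, then $e$ is even, and we add one more entry $e/2$. We obtain a dominant class $\beta'$ with $k=2$ and the same $e$, $\rho$, $v$, $\epsilon$, in an odd dimension $n'$. Since $\sum_{i\le n'+1}(e-2m_i')=2v-2\ge2e-2$, we have $n'\ge3$. By proposition \ref{two}, $\beta'\in\GG$.

Take a general solution of type $\beta'$, and divide $\CC^{n'+1}$ by the added vectors. We obtain a solution of type $[e;m_{j+1},\dots,m_r]$ with general value, for certain vectors $\bar p_i\in\CC^{n+1-j}$. By lemma \ref{spectral}, a general combination $\sum_{i>n+1}y_iR_i$ has a Hankel matrix of maximal rank. Define vectors in $\CC^{n+1-j}\oplus\CC^j$ as follows. Let $p_1,\dots,p_j$ be the standard basis of $\CC^j$, let $p_i=(\bar p_i;0)$ for $j<i\le n+1$, and let $p_i=(\bar p_i;y_i,\dots,y_i)$ for $i>n+1$. By (P1) we can choose $R_1,\dots,R_j$ so as to get a solution whose value has general last $j$ coordinates as well. So $\beta$ is solvable for these vectors. By lemma \ref{solv} it is solvable for general vectors, and hence free.
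\end{proof}

We close with some remarks on the result.
\begin{itemize}
\item Let $\beta$ be reduced with $k=2$ and $d>1$. Then $e=2(d-1)/(n-1)\ge2$, and $c\le2$ with equality exactly if $2m_1\le e$. This gives the criterion for $N(\beta)\ne0$ stated in the introduction.
\item For $n=3$ and a single $m$-fold point with $m+3\le d$, the criterion reads $2m\le d-1$. This agrees with table 2 of \cite{G1}, where a double point first appears in degree 5, a triple point in degree 7, and there is no fourfold point in degree 8.
\item The curves of class $\beta$ pass through $q\ge1$ general points exactly if $(d;m_1,\dots,m_r,1^{q-1})$ is free, apart from multiple covers. So the proposition also determines through how many general points they pass. A dimension count shows that a general free map can only be a multiple cover if $\beta$ is a proper multiple of a class with $k=2$.
\item In case 2 we have $c\ge2v-(n+1)$ and $2v-2-\epsilon\ge7$. Hence $\epsilon$ can be ignored for $n\le6$. Table \ref{exc} lists some of the exceptions in higher dimension.
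\end{itemize}

\begin{table}[h]
\[ \begin{array}{|r|r|l|r|}\hline
 n & d & \text{multiplicities} & e\\ \hline
 7 & 16 & 2^{10},1 & 5\\
 9 & 21 & 2^{13} & 5\\
 11 & 36 & 3^{14},1 & 7\\
 11 & 36 & 3^{13},2^2 & 7\\
 13 & 43 & 3^{16},2 & 7\\
 15 & 50 & 3^{19} & 7\\ \hline
\end{array} \]
\caption{Some reduced classes with $k=2$ and $(n-1)m_1\le d-1$ for which nevertheless $N(\beta)=0$.}\label{exc}
\end{table}

\begin{thebibliography}{FMW}
\bibitem[AB]{AB} D. Abramovich, A. Bertram, \emph{The formula $12=10+2\times1$ and its generalizations: counting rational curves on $\mathbb F_2$}, Contemp. Math. 276 (2001).
\bibitem[CL]{CL} A. Cela, C. Lian, \emph{Interpolation for rational curves with secants}, arXiv:2607.01432.
\bibitem[DM]{DM} O. Dumitrescu, R. Miranda, \emph{On $(i)$-curves in blowups of $\PP^r$}, arXiv:2104.14141; \emph{Coxeter theory for curves on blowups of $\PP^r$}, arXiv:2205.13605.
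\bibitem[DO]{DO} I. Dolgachev, D. Ortland, \emph{Point sets in projective spaces and theta functions}, Ast\'erisque 165 (1988).
\bibitem[EP]{EP} D. Eisenbud, S. Popescu, \emph{The projective geometry of the Gale transform}, J. Algebra 230 (2000).
\bibitem[FMW]{FMW} R. Friedman, J. Morgan, E. Witten, \emph{Vector bundles over elliptic fibrations}, J. Algebraic Geom. 8 (1999).
\bibitem[FO]{FO} B. Feigin, A. Odesskii, \emph{Vector bundles on an elliptic curve and Sklyanin algebras}, Amer. Math. Soc. Transl. Ser. 2, 185 (1998).
\bibitem[G1]{G1} A. Gathmann, \emph{Counting rational curves with multiple points and Gromov-Witten invariants of blow-ups}, alg-geom/9609010.
\bibitem[G2]{G2} A. Gathmann, \emph{Gromov-Witten invariants of blow-ups}, math/9804043.
\bibitem[GP]{GP} L. G\"ottsche, R. Pandharipande, \emph{The quantum cohomology of blow-ups of $\PP^2$ and enumerative geometry}, alg-geom/9611012.
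\bibitem[Ka]{Ka} V. Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.
\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.
\bibitem[LV]{LV} E. Larson, I. Vogt, \emph{Interpolation for Brill-Noether curves}, Forum Math. Pi 11 (2023).
\bibitem[M]{M} S. Mukai, \emph{Geometric realization of $T$-shaped root systems and counterexamples to Hilbert's fourteenth problem}, Encyclopaedia Math. Sci. 132, Springer, 2004.
\bibitem[R]{R} Z. Ran, \emph{Normal bundles of rational curves in projective spaces}, math/0310054.
\bibitem[S]{S} G. Sacchiero, \emph{Fibrati normali di curve razionali dello spazio proiettivo}, Ann. Univ. Ferrara 26 (1980).
\end{thebibliography}

\end{document}
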